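# On the detection boundary for changes in the jumps of a discretely observed semimartingale

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper determines which changes in the jump behaviour of a discretely observed Itô semimartingale can be detected when drift and volatility are arbitrary bounded processes. To two Lévy measures we attach a number $I$, the value of an explicit one-dimensional convex problem. Up to constant factors, which also affect the bounds on drift and volatility, $I$ is the exponent of the minimax error probability. An abrupt change can be detected on a horizon $T$ if and only if $TI$ is large, and it can be located to within $1/I$ and no better. A corresponding formula holds for gradual changes. The Lévy measures need no densities, and the horizon may be bounded. We also construct a multiscale test which keeps its level in finite samples, and we compute $I$ for stable-like jumps.

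## 1 Introduction

Itô semimartingales are the standard model for high-frequency data, and much recent work concerns their jumps (see Aït-Sahalia and Jacod, 2014). A basic question is whether the jump behaviour is stable over time. Bücher et al. (2017) and Hoffmann et al. (2018) developed tests for abrupt and gradual changes in the jumps above a fixed size. Hoffmann and Dette (2018) removed the size restriction by means of a weighted, truncated empirical distribution function. With $n$ observations at distance $\Delta$, their tests have power against alternatives at distance $T^{-1/2}$, where $T=n\Delta$. They assume $T\to\infty$ and $n\Delta^{1+\tau}\to0$ for some $\tau<1/5$.

These papers analyse particular tests and leave open what can be detected at all. Small jumps are numerous, so they may reveal a change even on a bounded horizon, as in the test of Todorov (2017) for the activity index of a pure jump process. But they are superposed with a continuous martingale whose volatility can imitate them. This paper quantifies the balance between the two effects for every alternative.

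We observe $X_0,X_\Delta,\dots,X_{n\Delta}$, where
$$
X_t=X_0+\int_0^tb_s\,ds+\int_0^t\sigma_s\,dW_s+\int_0^t\!\!\int_{|z|\le1}z\,(\mu-\bar\mu)(ds,dz)+\int_0^t\!\!\int_{|z|>1}z\,\mu(ds,dz). \tag{1.1}
$$
Here $W$ is a Brownian motion and $\mu$ is a Poisson random measure with compensator $\bar\mu(ds,dz)=ds\,\nu_s(dz)$, both with respect to a filtration $(\mathcal F_t)$. The predictable processes $b$ and $\sigma$ are nuisance parameters. The null hypothesis is
$$
\mathbf H_0:\quad \nu_s \text{ does not depend on } s.
$$
Our main result, Theorem 4.1, says that the minimax sum of error probabilities against a given kernel behaves like
$$
\exp\Big(-\text{const}\cdot\frac\Delta n\sum_{j<k}I(\bar\nu_j,\bar\nu_k)\Big),
$$
where $\bar\nu_j$ is the jump measure of the $j$-th observation interval. The functional $I$ is a squared Hellinger-type distance between Lévy measures, from which everything that drift and volatility can produce has been removed. It also gives the minimax rate for locating an abrupt change. For example, a change in the intensity of $\beta$-stable-like jumps can be detected on a fixed horizon. It can be located at the rate $(\Delta\log(1/\Delta))^{\beta/2}$, which is optimal.

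For continuous observation the role of $I$ is played by the Hellinger distance between the Lévy measures (Mémin and Shiryaev, 1985). For discretely observed Lévy processes, Reiß (2013) obtained separation rates, and Mariucci and Reiß (2018) and Carpentier et al. (2021) bounded distances between laws of increments. Bibinger et al. (2017) developed a minimax theory for changes in volatility. We know of no earlier two-sided result for arbitrary Lévy measures under unknown volatility. Our model class is of the bounded type used by Jacod and Reiß (2014). In that class Liu (2026) used jumps which react to the price within a sampling interval to imitate volatility. Our lower bound lets the volatility react to the jumps.

Several tools are borrowed. Tests between convex sets of laws go back to Le Cam (1986) and Birgé (1984). The total variation penalty on a derivative is that of Mammen and van de Geer (1997). We use the embedding of Bass (1983), whose behaviour for Lipschitz quantile transforms is known (see Ankirchner et al., 2015). The calibration across scales follows Dümbgen and Spokoiny (2001), and intervals of significance are reported as in Fryzlewicz (2024).

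Section 2 contains the assumptions and the definition of $I$. Sections 3 and 4 treat abrupt and gradual changes, and Section 5 gives explicit rates. All proofs are in Section 6 and Appendix A.

## 2 The basic assumptions

Write $Y_j=X_{j\Delta}-X_{(j-1)\Delta}$ and $\bar\nu_j=\Delta^{-1}\int_{(j-1)\Delta}^{j\Delta}\nu_s\,ds$. All characteristics may depend on $n$ and $\Delta$.

**Assumption 2.1.** Let $A,L>0$, $B\ge0$, $r\in[1,2)$ and $q\ge1$.

(a) *Drift and volatility:* $|b_s|\le B$ and $\sigma_s^2\le A$.

(b) *Jumps:* for each $j$ we have $\int(1\wedge|z|^r)\,\bar\nu_j(dz)\le L$ and $\int_{(j-1)\Delta}^{(j-1/2)\Delta}\nu_s\,ds\ge\Delta\bar\nu_j/4$.

(c) *Observation scheme:* $n\Delta^q\le1$.

The second condition in (b) holds if $\nu_s$ varies by at most a factor $3$ within each observation interval. Since $q$ is arbitrary, (c) covers bounded and polynomially growing horizons. "Small $\Delta$" means $\Delta\le\Delta_0(A,B,L,r,q)$.

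Let $h=\sqrt{A\Delta}$ and let $\varphi_v$ be the $N(0,vh^2)$ density. Let $Q[\nu]$ be the law of $Y_1$ when $b=\sigma=0$ and $\nu_s\equiv\nu$. From now on $\nu_0,\nu_1$ denote two given Lévy measures, and we put
$$
Q_i=Q[\nu_i],\qquad p_i^v=Q_i*\varphi_v,\qquad \bar p^v=p_0^v+p_1^v,\qquad g_i=\Delta^{-1}Q_i*\varphi_2 .
$$
The smoothed difference of the two measures is
$$
d(x)=\int\big\{\varphi_1(x-z)-\varphi_1(x)+z1_{\{|z|\le1\}}\varphi_1'(x)\big\}\,(\nu_1-\nu_0)(dz).
$$

**Definition 2.2.** The *information* of the pair $(\nu_0,\nu_1)$ is
$$
I(\nu_0,\nu_1)=\inf_{w,y}\int\frac{(d-w''-y')^2}{g_0+g_1+|d-w''-y'|}\,dx,
$$
where the infimum is over all smooth functions with
$$
-A\Delta\,g_1\le w\le A\Delta\,g_0,\qquad |y|\le B\Delta\,(g_0+g_1).
$$
We write $I_a$ for the same quantity with $(A,B)$ replaced by $(aA,aB)$ throughout.

**Remark 2.3.** Without smoothing and with $w=y=0$, the integral would be of the order of the squared Hellinger distance between $\nu_0$ and $\nu_1$. The term $y'$ is the effect of a drift. The term $w''$ is the effect of a martingale, which can only spread mass. Hence the positive part of $w$ must be produced under $\nu_0$ and the negative part under $\nu_1$. The weight $g_i$ is roughly $\Delta^{-1}\varphi_2+\nu_i*\varphi_2$, plus terms from multiple jumps.

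For a kernel $(\nu_s)$ define the minimax risk
$$
\mathcal R=\inf_\phi\Big\{\sup_{\mathbf H_0}\mathbb E\phi+\sup_{(\nu_s)}\mathbb E(1-\phi)\Big\}.
$$
The infimum is over all tests. Both suprema are over processes satisfying Assumption 2.1(a). The first includes every constant Lévy measure, and in the second the kernel is the given one.

## 3 Statistical inference for abrupt changes

In this section we consider the alternative
$$
\mathbf H_1(k):\quad \nu_s=\nu_0\ \text{ for } s\le k\Delta,\qquad \nu_s=\nu_1\ \text{ for } s>k\Delta,
$$
and write $I_a=I_a(\nu_0,\nu_1)$.

### 3.1 The detection boundary

**Theorem 3.1.** *There are constants $a,C>1$, depending only on $r$ and $q$, with the following property. Under Assumption 2.1 and for small $\Delta$, the risk against $\mathbf H_1(k)$ satisfies, with $\vartheta=k/n$,*
$$
\tfrac14\exp\big(-CT\vartheta(1-\vartheta)I_{1/a}\big)\le\mathcal R\le4\exp\big(-T\vartheta(1-\vartheta)I_a/C\big).
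$$

Thus consistent detection is possible if $T\vartheta(1-\vartheta)I_a\to\infty$, and impossible if $T\vartheta(1-\vartheta)I_{1/a}$ stays bounded.

**Remark 3.2.** We do not determine the best constants. For pairs which are just masked at the volatility level $A$, the numbers $I_a$ and $I_{1/a}$ may differ in order. The theorem then identifies the critical level up to a constant factor. For fixed pairs at finite Hellinger distance and for stable-like pairs, the two orders agree (Section 5). The least favourable volatility reacts within an observation interval, so the lower bound need not hold for classes of smoother volatilities.

### 3.2 Test procedures for abrupt changes

Let $\mathbb F$ be the set of $C^2$ functions with $|F|\le1$, $h|F'|\le1$ and $h^2|F''|\le1$. For $F\in\mathbb F$ put
$$
R_F=F^2+B\Delta|F'|+A\Delta(F'')^-,\qquad Z_F=F*\varphi_1-24\,R_F*\varphi_8 .
$$
For disjoint index sets $J_0,J_1$ of equal size define
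$$
\mathbb T_F(J_0,J_1)=\sum_{j\in J_1}Z_F(Y_j)+\sum_{j\in J_0}Z_{-F}(Y_j).
$$
This is a CUSUM contrast, minus an empirical bound for its variance and for the bias caused by drift and volatility. Its power is governed by
$$
\Phi(F)=\int F\,(p_1^1-p_0^1)-120\int\big(R_{-F}\,p_0^{11}+R_F\,p_1^{11}\big).
$$
Theorem 6.1 shows that $\sup_F\Phi(F)$ is equivalent to $\Delta I$. The upper bound in Theorem 3.1 is attained by statistics of this form, with $F$ depending on the alternative.

If $\nu_0$, $\nu_1$ and $k$ are unknown, choose a countable set $\mathcal D\subset\mathbb F$ and weights $\omega(F)>0$ with sum at most $1$. For $\ell\in\{1,2,4,\dots\}$ and integers $i\ge0$ with $(i+3)\ell\le n$, let $J_0=(i\ell,(i+1)\ell]$ and $J_1=((i+2)\ell,(i+3)\ell]$. We *flag* the time interval $(i\ell\Delta,(i+3)\ell\Delta]$ if
$$
\mathbb T_F(J_0,J_1)\ge288\log\frac{n^2}{\ell^2\,\alpha\,\omega(F)}\quad\text{for some }F\in\mathcal D. \tag{3.1}
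$$
The hypothesis $\mathbf H_0$ is rejected if some interval is flagged.

**Theorem 3.3.** *Suppose only that Assumption 2.1(a) holds and that $B^2\Delta\le A$.*

*(a) With probability at least $1-\alpha$, no interval on which $\nu_s$ is constant is flagged.*

*(b) Let $\nu_s$ equal $\nu_0$ on the $2\ell$ observation intervals before $k\Delta$ and $\nu_1$ on the $2\ell$ intervals after it, where $\ell$ is a power of $2$. Suppose that*
$$
\ell\,\Phi(F)\ge288\log\frac{n^2}{\ell^2\,\alpha\alpha'\,\omega(F)}\quad\text{for some }F\in\mathcal D .
$$
*Then with probability at least $1-\alpha'$ an interval of length $3\ell\Delta$ containing $k\Delta$ is flagged.*

The theorem allows any number of changes. It requires known bounds $A$ and $B$, whereas the asymptotic results of Hoffmann and Dette (2018) use moment conditions.

### 3.3 Argmin-estimators

For given $\nu_0,\nu_1$ we estimate the change point by
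$$
\hat k=\operatorname*{arg\,min}_{0\le l\le n}\sum_{j\le l}\big\{(F*\varphi_1)(Y_j)-t\big\}, \tag{3.2}
$$
with $F\in\mathbb F$ and $t\in\mathbb R$ specified in the proof.

**Theorem 3.4.** *There are $a,C>1$, depending only on $r$ and $q$, such that under Assumption 2.1, for small $\Delta$ and all integers $1\le\ell\le n/2$,*
$$
C^{-1}\exp(-C\ell\Delta I_{1/a})\le\inf_{\tilde k}\max_{0\le k\le n}\sup_{\mathbf H_1(k)}\mathbb P(|\tilde k-k|\ge\ell)\le C\exp(-\ell\Delta I_a/C).
$$
*The infimum is over all estimators, and (3.2) attains the upper bound.*

## 4 Statistical inference for gradual changes

For a general kernel the relevant measure of time variation is
$$
\mathcal J_a=\frac\Delta n\sum_{1\le j<k\le n}I_a(\bar\nu_j,\bar\nu_k).
$$
It is a Riemann sum for $(2T)^{-1}\int_0^T\int_0^TI_a(\nu_s,\nu_t)\,ds\,dt$.

**Theorem 4.1.** *There are $a,C>1$, depending only on $r$ and $q$, such that under Assumption 2.1 and for small $\Delta$ the risk against the kernel $(\nu_s)$ satisfies*
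$$
\tfrac14\exp(-C\mathcal J_{1/a})\le\mathcal R\le4\exp(-\mathcal J_a/C).
$$

No regularity across observation intervals is assumed. The theorem therefore covers gradual, multiple, transient and periodic changes. It contains Theorem 3.1, because $\mathcal J_a=T\vartheta(1-\vartheta)I_a$ under $\mathbf H_1(k)$.

## 5 Explicit rates

In this section constants may depend on $A$, $B$ and the other fixed parameters. As $A$ and $B$ are arbitrary, the results apply to $I_a$ and $I_{1/a}$ as well. Put
$$
H_x^2=\int_{|z|>x}\big(\sqrt{d\nu_1}-\sqrt{d\nu_0}\big)^2,\qquad u=\Big(\frac{2-r}4\,A\Delta\log\frac1\Delta\Big)^{1/2}.
$$

**Proposition 5.1.** *Let $\int(1\wedge|z|^r)\,\nu_i(dz)\le L$ for $i=0,1$. Then $I\le CH_u^2$ for small $\Delta$. For a fixed pair, $\liminf_{\Delta\to0}I\ge H_0^2/C$.*

Hence a change confined to jumps of size at most $u$ has information zero. On a fixed horizon, with $k/n$ bounded away from $0$ and $1$, a change between two fixed measures can be detected consistently if and only if $H_0=\infty$.

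**Example 5.2** (*stable-like jumps*). Let $0<\beta<2$, $\gamma\le\beta$ and $K>1$ be fixed, and let $0<\eta\le1$. Suppose that $\nu_i$ has a density $f_i$ on $0<|z|\le1$ with
$$
K^{-1}\le|z|^{1+\beta}(f_0+f_1)(z)\le K,\qquad |f_1-f_0|(z)\le K\eta|z|^{-1-\gamma}.
$$
Suppose that $(f_1-f_0)(z)\ge\eta z^{-1-\gamma}/K$ on $(0,1/K]$, possibly after exchanging the measures or reflecting the axis. Finally let $\nu_i(|z|>1)\le K$ and $H_1^2\le K\eta^2$.

A change in the scale or the activity index of a tempered stable process has $\gamma=\beta$. A change in its tempering parameter has $\gamma=\beta-1$.

**Theorem 5.3.** *In Example 5.2, if $\Delta\to0$ and $\eta/\Delta\to\infty$, then*
$$
I\asymp\eta^2\int_{x_*}^1z^{\beta-2\gamma-1}dz,\qquad x_*=\sqrt{\Delta\log(1/\Delta)}\ \vee\ (\Delta/\eta)^{1/(2+\beta-\gamma)} .
$$

For $\eta=1$ this gives the following orders of $1/I$. By Section 3, $1/I$ is both the shortest horizon on which the change can be detected and the minimax localization error in units of time.

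| Type of change | Order of $1/I$ |
|---|---|
| $\gamma=\beta$ | $(\Delta\log(1/\Delta))^{\beta/2}$ |
| $\beta/2<\gamma<\beta$ | $\Delta^{(2\gamma-\beta)/(2+\beta-\gamma)}$ |
| $\gamma=\beta/2$ | $1/\log(1/\Delta)$ |
| $\gamma<\beta/2$ | $1$ |

The threshold $\beta/2$ agrees with the identifiability threshold for successive activity indices of Aït-Sahalia and Jacod (2012).

One fixed choice of $\mathcal D$ makes the test (3.1) nearly optimal for all these alternatives with $\gamma\ne\beta/2$. Let $\chi$ be a $C^2$ function with $1_{[3,4]}\le\chi\le1_{[2,5]}$. Give half of the weight to the functions $\pm2^{-i}\chi(\pm2^jz)$, $i,j\ge1$, in proportion to $(ij)^{-2}$. Give the other half to a fixed countable dense subset of $C_c^2(\mathbb R\setminus\{0\})$. Discard the functions which are not in $\mathbb F$.

**Corollary 5.4.** *Let Assumption 2.1(a) hold, let $\Delta\to0$, and let $k/n$ stay away from $0$ and $1$.*

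*(a) If $T\to\infty$, the test is consistent against every fixed pair of Lévy measures $\nu_0\ne\nu_1$.*

*(b) In the setting of Theorem 5.3 with $\gamma\ne\beta/2$, the test is consistent if $TI/\log\log(1/\Delta)\to\infty$. The shortest flagged interval then has length*
$$
O_{\mathbb P}\big(\{\log(TI)+\log\log(1/\Delta)\}/I\big).
$$

We do not claim that these logarithmic factors are necessary.

## 6 Proofs

The proofs rest on a comparison theorem and an exponential inequality, both stated in Section 6.1. The comparison theorem is proved in Appendix A. We write $H^2(P_0,P_1)=\int(\sqrt{dP_0}-\sqrt{dP_1})^2$.

### 6.1 Two results on a single increment

Consider two kernels on $(0,\Delta]$ which satisfy Assumption 2.1(b) and have averages $\nu_0$ and $\nu_1$. Let $\mathcal P_0,\mathcal P_1$ be the corresponding sets of laws of $Y_1$ under Assumption 2.1(a). Put
$$
\mathcal H=\inf_{P_i\in\mathcal P_i}H^2(P_0,P_1),\qquad\Phi^*=\sup_{F\in\mathbb F}\Phi(F)\in[0,2].
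$$

**Theorem 6.1.** *There are $a,C>1$, depending only on $r$ and $q$, such that for small $\Delta$*
$$
\text{(i)}\ \ \Delta I_a\le C(\Phi^*+\Delta^{q+1}),\qquad\text{(ii)}\ \ \Phi^*\le C\mathcal H,\qquad\text{(iii)}\ \ \mathcal H\le C(\Delta I_{1/a}+\Delta^{q+1}).
$$
*Moreover, $\Delta I_{1/a}\to0$ uniformly in $\nu_0,\nu_1$ as $\Delta\to0$.*

**Lemma 6.2.** *Let Assumption 2.1(a) hold, let $B^2\Delta\le A$ and $F\in\mathbb F$. Put $p^v=Q[\bar\nu_j]*\varphi_v$, $\psi=F*\varphi_1$, $m_F=\int Fp^1$, $\rho_F=\int R_Fp^4$ and $\lambda=1/288$. With $\mathbb E'$ denoting expectation given $\mathcal F_{(j-1)\Delta}$,*
$$
-3\rho_F\le\mathbb E'\psi(Y_j)-m_F\le3\rho_{-F},\qquad\mathbb E'\psi(Y_j)^2\le3\int F^2p^4, \tag{6.1}
$$
$$
\log\mathbb E'e^{\lambda Z_F(Y_j)}\le\lambda(m_F+3\rho_{-F}-3\rho_F), \tag{6.2}
$$
$$
\log\mathbb E'e^{-\lambda Z_F(Y_j)}\le-\lambda\Big(m_F-120\int R_Fp^{11}\Big). \tag{6.3}
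$$

*Proof.* Measure space in units of $h$ and put $\theta=B\Delta/h\le1$. Let $J$ be the sum of the last two terms in (1.1). The pair $(W,J)$ has deterministic characteristics. Its increments are therefore independent of the past, and $W$ and $J$ are independent (Jacod and Shiryaev, 2003, Theorem II.4.15). So $W$ remains a Brownian motion in the filtration $\mathcal F_t\vee\sigma(J)$.

Condition first on $\mathcal F_{(j-1)\Delta}\vee\sigma(J)$. Then $Y_j=x+M_1+D$, where $x$ is the increment of $J$, $|D|\le\theta$, and $(M_t)_{t\le1}$ is a continuous martingale with $M_0=0$ and $d\langle M\rangle_t\le dt$.

Let $\xi=M_t+sD$ with $s,t\in[0,1]$. Then $\mathbb Ee^{l\xi}\le e^{l^2/2+|l|}\le e^{3l^2/2+1/4}$ and $\mathbb E\xi^2\le4$. Use $e^{-(z-\xi)^2/2}\le e^{l^2/2-l(z-\xi)}$ with $l=z/4$ for the first of the following bounds, and Jensen's inequality for the second:
$$
\mathbb E\varphi_1(z-\xi)\le3\varphi_4(z),\qquad\mathbb E\varphi_8(z-\xi)\ge\varphi_4(z)/3. \tag{6.4}
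$$
Apply Itô's formula to $\psi(x+M_t)$ and write $\psi(Y_j)-\psi(x+M_1)=D\int_0^1\psi'(x+M_1+sD)\,ds$. Since $\psi''\le(F'')^+*\varphi_1$ and $|\psi'|\le|F'|*\varphi_1$, (6.4) gives
$$
\mathbb E\psi(Y_j)-\psi(x)\le3(R_{-F}*\varphi_4)(x).
$$
Integrate over $x\sim Q[\bar\nu_j]$ and apply the result also to $-F$. Together with $\psi^2\le F^2*\varphi_1$, this proves (6.1).

Put $\Gamma=(R_F*\varphi_8)(Y_j)\in[0,3]$ and $Z=Z_F(Y_j)$. By (6.4), $\rho_F/3\le\mathbb E'\Gamma\le3\int R_Fp^{11}$. Moreover $|\lambda Z|\le1$ and $\lambda\mathbb E'Z^2\le\rho_F+12\,\mathbb E'\Gamma$. Since $e^t\le1+t+t^2$ for $|t|\le1$,
$$
\lambda^{-1}\log\mathbb E'e^{\lambda Z}\le m_F+3\rho_{-F}+\rho_F-12\,\mathbb E'\Gamma,\qquad
\lambda^{-1}\log\mathbb E'e^{-\lambda Z}\le-m_F+4\rho_F+36\,\mathbb E'\Gamma .
$$
As $p^4\le2p^{11}$, (6.2) and (6.3) follow. ∎

### 6.2 Proofs of the results in Sections 3 and 4

**Proof of Theorem 3.3.** The right side of (6.2) is deterministic and odd in $F$. Successive conditioning therefore gives $\mathbb Ee^{\lambda\mathbb T_F}\le1$ if the jump measure is the same on $J_0$ and $J_1$. If it is $\nu_0$ on $J_0$ and $\nu_1$ on $J_1$, then (6.3) gives $\mathbb Ee^{-\lambda\mathbb T_F}\le e^{-\lambda\ell\Phi(F)}$.

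There are at most $n/\ell$ windows for each $\ell\le n/3$, so the sum of $\ell^2/n^2$ over all windows is less than $1$. Markov's inequality proves (a). For (b), apply it to the window with $(i+1)\ell\le k<(i+2)\ell$. ∎

**Proof of Theorems 4.1 and 3.1.** *Upper bound.* Group the pairs $j<k$ by the value of $j+k$ modulo $n$. Each group consists of disjoint pairs, and in one group the sum of $\Delta I_a(\bar\nu_j,\bar\nu_k)$ is at least $\mathcal J_a$. For each pair of this group choose $F_{jk}$ attaining half of the corresponding $\Phi^*$. By Theorem 6.1(i), the values $\Phi(F_{jk})$ have a sum $S\ge(\mathcal J_a/C-\Delta)/2$.

Let $\mathbb T=\sum\mathbb T_{F_{jk}}(\{j\},\{k\})$. As above, $\mathbb Ee^{\lambda\mathbb T}\le1$ under $\mathbf H_0$ and $\mathbb Ee^{-\lambda\mathbb T}\le e^{-\lambda S}$ under the alternative. The test which rejects for $\mathbb T\ge S/2$ has both error probabilities at most $e^{-\lambda S/2}$.

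*Lower bound.* Since $I$ is symmetric, some $k$ satisfies $\sum_j\Delta I_{1/a}(\bar\nu_k,\bar\nu_j)\le2\mathcal J_{1/a}$. On the $j$-th interval apply Theorem 6.1(iii) to the constant kernel $\bar\nu_k$ and the given kernel. This yields two laws of the increment with
$$
H_j^2\le C\big(\Delta I_{1/a}(\bar\nu_k,\bar\nu_j)+\Delta^{q+1}\big)\le1.
$$
Concatenating independent pieces gives one process under $\mathbf H_0$ and one under the alternative. By Le Cam's inequality, every test between them has a sum of errors at least
$$
\tfrac12\prod_j(1-H_j^2/2)^2\ge\tfrac12\exp\Big(-2\sum_jH_j^2\Big). \tag{6.5}
$$
As $n\Delta^{q+1}\le\Delta$, the claim follows. ∎

**Proof of Theorem 3.4.** For the lower bound, take the two laws from Theorem 6.1(iii) before and after the change. Apply (6.5) to two change points at distance $2\ell$.

For the upper bound we may assume $\Phi^*>0$. Choose $F$ with $\Phi(F)\ge\Phi^*/2$ and let $t=(t_0+t_1)/2$, where
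$$
t_0=\int Fp_0^1+3\int R_{-F}\,p_0^4,\qquad t_1=\int Fp_1^1-3\int R_F\,p_1^4 .
$$
Then $\tau=t_1-t_0\ge\Phi(F)+3\int F^2\bar p^4$. By (6.1), the conditional mean of $\psi(Y_j)-t$ is at most $-\tau/2$ for $j\le k$ and at least $\tau/2$ for $j>k$. The conditional variance is at most $\tau$.

Suppose $N\le|\hat k-k|<2N$. Start the martingale of conditionally centred $\psi(Y_j)$ at $(k-2N)^+$. Within $4N$ steps it has an increment of size at least $N\tau/2$, so it reaches the absolute value $x=N\tau/4$. Its steps are bounded by $2$ and its predictable variance by $4N\tau$. Freedman's (1975) inequality bounds the probability of this event by
$$
2\exp\big(-x^2/(8N\tau+4x)\big)=2e^{-N\tau/144}.
$$
Sum over $N=\ell,2\ell,4\ell,\dots$ and use Theorem 6.1(i). ∎

### 6.3 Proofs of the results in Section 5

**Proof of Proposition 5.1.** Lemma A.1(c) gives
$$
g_i\ge c\,\big(\Delta^{-1}\varphi_{3/2}+(\nu_i1_{\{|z|>h\}})*\varphi_1\big). \tag{6.6}
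$$
Let $u\le x\le1$. By Taylor's formula, the jumps of size at most $x$ contribute $(U*\varphi_1)''$ to $d$, where
$$
U(z)=\int_{|t|\le x}|t-z|\,1_{\{0<z/t<1\}}\,(\nu_1-\nu_0)(dt).
$$
We claim that
$$
|U|*\varphi_1\le A\Delta\,(g_0\wedge g_1)\quad\text{implies}\quad I\le CH_x^2. \tag{6.7}
$$
Take $w=U*\varphi_1$ and $y=0$. For $|f|\le1$ and $\psi=f*\varphi_1$,
$$
\int f\,(d-w'')=\int_{|z|>x}\big\{\psi(z)-\psi(0)-z1_{\{|z|\le1\}}\psi'(0)\big\}(\nu_1-\nu_0)(dz).
$$
We have $\psi^2\le f^2*\varphi_1$, $\psi'(0)^2\le h^{-2}\int f^2\varphi_1$ and $\nu_i(|z|>h)\le L/h^2$. By the Cauchy–Schwarz inequality and (6.6), the right side is at most $CH_x(\int f^2(g_0+g_1))^{1/2}$. Lemma A.2(a) now gives (6.7).

For $|z|\le u$ we have $\varphi_1(\cdot-z)\le2e^{u^2/h^2}\varphi_{3/2}=2\Delta^{-(2-r)/4}\varphi_{3/2}$. Hence
$$
\int_{-u}^u|U|\le Cu^{2-r}\quad\text{implies}\quad(|U|1_{[-u,u]})*\varphi_1\le o(1)\,\Delta\,(g_0\wedge g_1). \tag{6.8}
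$$
For $x=u$ the premise holds and $U$ vanishes outside $[-u,u]$. This proves the first assertion.

For a fixed Lévy process, $\Delta^{-1}$ times its law at time $\Delta$ converges vaguely on $\mathbb R\setminus\{0\}$ to the Lévy measure (Sato, 1999, Corollary 8.9). Thus for $F\in C_c^2(\mathbb R\setminus\{0\})$ with $|F|\le1$,
$$
\Delta^{-1}\Phi(F)\to\int F\,d(\nu_1-\nu_0)-120\int F^2\,d(\nu_0+\nu_1). \tag{6.9}
$$
The supremum of the limit over $F$ is at least $H_0^2/480$. Apply Theorem 6.1(ii) and (iii) with $(aA,aB)$ in place of $(A,B)$. ∎

**Proof of Theorem 5.3.** Fix $r\in(\beta\vee1,2)$.

*Upper bound.* Take $x=u\vee c_1(\Delta/\eta)^{1/(2+\beta-\gamma)}$ with a small $c_1\le1$. For $u<|z|\le x$ we have $|f_1-f_0|\le Kc_1^2\Delta|z|^{-3-\beta}$. On this range, therefore,
$$
f_0\wedge f_1\ge|z|^{-1-\beta}/(4K),\qquad|U(z)|\le Kc_1^2\Delta|z|^{-1-\beta}.
$$
Also $\int_{-u}^u|U|\le C(u^{2-r}+\Delta u^{-\beta})\le Cu^{2-r}$. By (6.6) and (6.8), the premise of (6.7) holds for small $c_1$. Finally $H_x^2\le C\eta^2(1+\int_x^1z^{\beta-2\gamma-1}dz)$ and $x\asymp x_*$.

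*Lower bound.* Let $M\ge6K$ be a large constant, $Mx_*\le x\le1/M$, and $F=t\chi(\cdot/x)$ with $0<t\le1$. The constants below do not depend on $M$. Note that $\Delta x^{-2-\beta}\le M^{-2}\eta x^{-\gamma}$.

For $\nu\le\nu_0+\nu_1$ and $v\le11$, the law $Q[\nu]*\varphi_v$ has mass at most $C\Delta x^{-\beta}$ outside $[-x,x]$. Indeed, a jump larger than $x$ has at most this probability, and the compensator of such jumps is at most $C\Delta/x\le x/3$. The compensated smaller jumps have variance at most $C\Delta x^{2-\beta}$. The Gaussian part exceeds $x/3$ in absolute value with probability at most $\Delta$.

By (A.4) below, $\int F(p_1^1-p_0^1)$ is $\Delta$ times the integral of
$$
D_F(y)=\int\big\{F(y+z)-F(y)-z1_{\{|z|\le1\}}F'(y)\big\}(\nu_1-\nu_0)(dz)
$$
against a mixture of such laws. We have $D_F(y)\ge ct\eta x^{-\gamma}$ for $|y|\le x$, and $|D_F|\le Ct\eta x^{-2}$ everywhere. The penalty in $\Phi(F)$ is at most $C(t^2+t\Delta x^{-2})\Delta x^{-\beta}$. For large $M$ we obtain
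$$
\Phi(F)\ge\Delta t\,(c\eta x^{-\gamma}-Ctx^{-\beta}).
$$
For a suitable negative power $t$ of $2$, of the order $\eta x^{\beta-\gamma}$, this gives
$$
\Phi(F)\ge c\Delta\eta^2x^{\beta-2\gamma}. \tag{6.10}
$$
If $\gamma\ne\beta/2$, choose $x$ as a power of $2$ at the appropriate end of $[Mx_*,1/M]$. If $\gamma=\beta/2$, add the functions belonging to all $x=4^{-j}$ in this range. Their supports are disjoint, so their values of $\Phi$ add up. Conclude by Theorem 6.1(ii) and (iii), applied with $(aA,aB)$ and $q=3$. ∎

**Proof of Corollary 5.4.** In (a), (6.9) provides a fixed $F\in\mathcal D$ with $\Phi(F)\ge c\Delta$. In (b), (6.10) provides $F\in\mathcal D$ with $\Phi(F)\ge c\Delta I$ and $\log(1/\omega(F))\le C\log\log(1/\Delta)$. Apply Theorem 3.3(b) with $\ell\asymp n$ for consistency, and with the smallest admissible $\ell$ for the length. ∎

## A Proof of Theorem 6.1

### A.1 Main steps in the proof

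In this appendix constants depend only on $r$ and $q$. The parameters $A,B,L$ enter only through the requirement that $\Delta$ be small. We measure space in units of $h$. Then $\varphi_v$ has variance $v$, and $\theta=B\Delta/h\le\Delta^{1/3}$. We write $\|\cdot\|$ for the $L^1$ or total variation norm and put $\varphi_0=\delta_0$. We often use $\varphi_v\le\sqrt{v'/v}\,\varphi_{v'}$ for $v\le v'$.

Let $G_1$ be the function $\Delta d$ in the new units and $G_v=G_1*\varphi_{v-1}$. With
$$
N(e\,|\,\pi)=\int\frac{e^2}{\pi+|e|},
$$
Definition 2.2 reads, for $a\ge1$,
$$
\Delta I_a=\inf\big\{N(G_a-w''-y'\,|\,\bar p^{2a}):\ -ap_1^{2a}\le w\le ap_0^{2a},\ |y|\le a\theta\bar p^{2a}\big\}. \tag{A.1}
$$

Put $\varepsilon=\Delta^{(2-r)/8}$ and $m=\lceil8(q+1)/(2-r)\rceil$, so that $\varepsilon^m\le\Delta^{q+1}$. A function or measure is *negligible* if its norm is at most $C\Delta^{q+1}$. Let $\mu_i$ be $\Delta\nu_i$, in the new units, restricted to $\{|z|>\varepsilon\}$. Let $\Pi_i=\sum_{k\ge0}\mu_i^{*k}$.

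**Lemma A.1.** *Let $v\ge1$ be a constant and $\nu\le\nu_i$.*

*(a) $\|\mu_i\|\le\varepsilon$, $\ \|(Q[\nu]-\delta_0)*\varphi_1\|\le C\varepsilon$, and $|G_v-(\mu_1-\mu_0)*\varphi_v|\le C\varepsilon\varphi_{2v}$.*

*(b) Up to negligible terms,*
$$
Q[\nu]*\varphi_v\le2\Pi_i*\varphi_v,\qquad\mu_i*\varphi_v\le2p_i^v,\qquad\Pi_i*\Pi_i\le C\Pi_i,
$$
*and $\Pi_i*\varphi_v\le CQ[\nu]*\varphi_v$ if also $\nu\ge\nu_i/4$.*

*(c) $Q_i*\varphi_2\ge c(\delta_0+\mu_i)*\varphi_{3/2}$.*

**Lemma A.2.** *Let all functions be integrable, with $\pi,\pi',\zeta\ge0$.*

*(a) $\frac14N(e|\pi)\le\sup_{|f|\le1}\int(fe-f^2\pi)\le2N(e|\pi)$.*

*(b) $N$ is subadditive in $(e,\pi)$, $\ N(e|\pi)\le\|e\|$, and $N(e*f\,|\,\pi*|f|)\le\|f\|N(e|\pi)$. If $\pi\le C\pi'+\zeta$ with $C\ge1$, then $N(e|\pi')\le C(N(e|\pi)+\|\zeta\|)$.*

*(c) For a finite measure $Q$ and $V\ge3v$, $\ N(e*\varphi_V\,|\,Q*\varphi_V)\le16N(e\,|\,Q*\varphi_v)$.*

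Fix an error level $\kappa\in[\Delta^{q+1},3]$. Call $f$ *$i$-dominated* if
$$
|f|\le C\,\Pi_i*\varphi_C+\zeta\quad\text{with}\quad\|\zeta\|\le C\kappa .
$$
Call it *dominated* if this holds for $i=0$ and $i=1$. By Lemma A.1(b), these properties are preserved under a bounded number of sums and convolutions.

Call $S$ *hidden* if there is a dominated $\pi\ge0$ such that, in the sense of distributions,
$$
S=w''+y'+e,\qquad|w|\le\pi,\qquad|y|\le\theta\pi,\qquad N(e|\pi)\le C\kappa. \tag{A.2}
$$
By Lemma A.2(b), hidden functions remain hidden under bounded sums and under convolution with a dominated function. Negligible functions are hidden.

**Lemma A.3.** *Let $S=G_1$ or $S=(Q_1-Q_0)*\varphi_2$. Suppose that $S=w''+y'+e$ with*
$$
-Cp_1^{12}\le w\le Cp_0^{12},\qquad|y|\le C\theta\bar p^{12},\qquad N(e|\bar p^{12})\le C\kappa.
$$
*Then $0$-domination and $1$-domination are equivalent. In particular, $S$ is hidden.*

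**Lemma A.4.** *Suppose that $0$-domination and $1$-domination are equivalent.*

*(a) If $G_1$ is hidden, so is $(Q_1-Q_0)*\varphi_2$. If the latter is hidden, so is $G_{m+2}$.*

*(b) Let $\Lambda_i=Q[\nu_i']$ with $\nu_i'\le\nu_i$. For each dominated $f$ there are dominated $f_0,f_1\ge0$ and a dominated $\tilde f$ such that, up to negligible terms,*
$$
f*\varphi_m=\Lambda_0*f_0-\Lambda_1*f_1\qquad\text{and}\qquad f*\varphi_m=\Lambda_0*\tilde f.
$$

**Lemma A.5.** *There is an absolute constant $C_0$ with the following property. If $V\ge C_0v$ and $\sqrt V|y|\le w\le2v\varphi_v$, then*
$$
k=\varphi_V+(w*\varphi_V)''+(y*\varphi_V)'
$$
*is a probability density with mean $-\int y$, and $k\ge\varphi_V/4$. It is the image of $N(0,1)$ under an increasing $C^1$ map $\Psi$ with $\Psi'\le C_0\sqrt V$.*

**Proof of Theorem 6.1.** The last assertion follows from $\Delta I\le\|G_1\|\le C\varepsilon$.

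*Proof of (ii).* Let $P_i\in\mathcal P_i$, and write $Pf=\int f\,dP$. Lemma 6.2 gives
$$
P_0e^{\lambda Z_F}\cdot P_0e^{\lambda Z_{-F}}\le1,\qquad P_1e^{-\lambda Z_F}\cdot P_0e^{-\lambda Z_{-F}}\le e^{-\lambda\Phi(F)}.
$$
Multiply these bounds and use the Cauchy–Schwarz inequality twice. This yields
$$
(1-H^2(P_0,P_1)/2)^2\le P_0e^{\lambda Z_F}\cdot P_1e^{-\lambda Z_F}\le e^{-\lambda\Phi(F)}.
$$
Since $\Phi^*\le2$, (ii) follows.

*Proof of (i).* Take $\kappa=\Phi^*+\Delta^{q+1}$. For $|f|\le1$, $\ -120p_1^{11}\le w\le120p_0^{11}$ and $|y|\le120\theta\bar p^{11}$ put
$$
e_{w,y}=(Q_1-Q_0)*\varphi_2-(w*\varphi_1)''-(y*\varphi_1)',\qquad\Theta(f;w,y)=\int\big(fe_{w,y}-120f^2\bar p^{12}\big).
$$
The function $F=f*\varphi_1$ lies in $\mathbb F$, because $\|\varphi_1'\|\le1$ and $\|\varphi_1''\|\le1$. As $F^2\le f^2*\varphi_1$, we have $\inf_{w,y}\Theta\le\Phi(F)\le\Phi^*$.

Now $\Theta$ is concave and upper semicontinuous in $f$ on the weak\*-compact unit ball of $L^\infty$. It is affine and $L^1$-continuous in $(w,y)$. By the minimax theorem of Sion (1958), supremum and infimum may be exchanged. Hence some $(w,y)$ has $\sup_f\Theta\le\kappa$, and $N(e_{w,y}|\bar p^{12})\le C\kappa$ by Lemma A.2. Lemmas A.3 and A.4(a) show that $G_{m+2}$ is hidden.

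Write $G_{m+2}$ as in (A.2). By Lemma A.1(b) there are constants $C_1,v$ such that $\pi'=\min(\pi,C_1p_0^v,C_1p_1^v)$ satisfies $\|\pi-\pi'\|\le C\kappa$. Put $\tilde w=w\pi'/\pi$ and $\tilde y=y\pi'/\pi$. Let $a\ge\max(v,2m+4,2C_1)$ and $s=a-m-2$. Then $\pi'*\varphi_s\le2C_1p_i^{2a}$ for $i=0,1$, so $(\tilde w*\varphi_s,\tilde y*\varphi_s)$ is admissible in (A.1). The residual is
$$
e*\varphi_s+(w-\tilde w)*\varphi_s''+(y-\tilde y)*\varphi_s'.
$$
Lemma A.2(b) gives $\Delta I_a\le C\kappa$. Thus (i) holds for every sufficiently large constant $a$.

*Proof of (iii).* Take $\kappa=\Delta I+\Delta^{q+1}$. We construct processes with $|b|\le C_2B$ and $\sigma^2\le C_2A$ whose increments satisfy $H^2\le C\kappa$. Applying this with $(A/a,B/a)$ proves (iii) for every constant $a\ge C_2$.

Let $E_i$ and $\Lambda_i$ be the laws of the jump part over the first and the second half of $(0,\Delta]$. Thus $Q_i=E_i*\Lambda_i$. Drift and volatility will act in the second half and depend on the early jumps. They cannot anticipate the late jumps, so we first undo the convolution with $\Lambda_i$.

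*Step 1: the late jumps.* By (A.1) and Lemmas A.3 and A.4(a), $(Q_1-Q_0)*\varphi_2$ has a representation (A.2). Lemma A.4(b) gives a dominated $\tilde y$ with $y*\varphi_m=\theta\Lambda_0*\tilde y$ up to a negligible term. If $\theta=0$, take $\tilde y=0$. Apply the same lemma to $f=w*\varphi_m-\Lambda_0*|\tilde y|$ and set
$$
w_0=f_0+|\tilde y|*\varphi_m,\qquad w_1=f_1,\qquad y_0=\tilde y*\varphi_m,\qquad y_1=0.
$$
Then $|y_i|\le w_i$ and $w_i$ is dominated. With $s=2m+2$,
$$
(Q_1-Q_0)*\varphi_s=\Lambda_0*(w_0''+\theta y_0')-\Lambda_1*w_1''+e*\varphi_{2m}+\zeta_1''+\zeta_2', \tag{A.3}
$$
where $\|\zeta_1\|+\|\zeta_2\|\le C\kappa$.

By Assumption 2.1(b) and Lemmas A.1(b) and A.2(b), there is a constant $v\ge s$ with
$$
\|(w_i-vE_i*\varphi_v)^+\|\le C\kappa,\qquad N(e*\varphi_{2m}\,|\,\bar p^v)\le C\kappa.
$$
Multiply $w_i$ and $y_i$ by $\min(1,v(E_i*\varphi_v)/w_i)$. Then (A.3) still holds, with new $\zeta_1,\zeta_2$, and $|y_i|\le w_i\le vE_i*\varphi_v$.

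*Step 2: the processes.* The function $\bar w=\frac12\int_0^s\varphi_t\,dt$ satisfies $\delta_0+\bar w''=\varphi_s$ and $0\le\bar w\le v\varphi_v$. Define
$$
w_{i,x}(z)=\bar w(z)+\varphi_v(z)\frac{w_i}{E_i*\varphi_v}(x+z),\qquad y_{i,x}(z)=\theta\varphi_v(z)\frac{y_i}{E_i*\varphi_v}(x+z).
$$
Let $V=(C_0\vee3)v$. For small $\Delta$ we have $\theta\sqrt V\le1$. Lemma A.5 then yields densities $k_{i,x}$ and maps $\Psi_{i,x}$, which are measurable in $x$.

Put $b=\sigma=0$ on the first half of the interval, and let $x$ be the increment over that half. Rescale the increments of $W$ on the second half to a Brownian motion $\tilde W$ on $[0,1]$. Let the continuous part of $X$ add
$$
\Psi_{i,x}(\tilde W_1)=-\int y_{i,x}+\int_0^1(\Psi_{i,x}'*\varphi_{1-t})(\tilde W_t)\,d\tilde W_t .
$$
This identity is Itô's formula, as in Bass (1983). In the original units it requires $|b|\le2vB$ and $\sigma^2\le2C_0^2VA$.

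*Step 3: the distance.* The increment over $(0,\Delta]$ has the density
$$
P_i=\Lambda_i*\int k_{i,x}(\cdot-x)\,E_i(dx)=Q_i*\varphi_{V+s}+\Lambda_i*(w_i''+\theta y_i')*\varphi_V,
$$
and $P_i\ge p_i^V/4$. By (A.3), $P_1-P_0$ differs from $e*\varphi_{2m}*\varphi_V$ by at most $C\kappa$ in norm. Lemma A.2(b) and (c) give
$$
H^2(P_0,P_1)\le2N(P_1-P_0\,|\,P_0+P_1)\le C\kappa.\qquad∎
$$

### A.2 Proofs of the auxiliary results

**Proof of Lemma A.1.** For small $\Delta$ we have $L\Delta(\varepsilon h)^{-r}\le\varepsilon$, so $\|\mu_i\|\le\varepsilon$. The law $Q[\nu]$ is the convolution of two laws. The first is $e^{-\|\mu'\|}\sum_k\mu'^{*k}/k!$, where $\mu'\le\mu_i$, and $\mu'\ge\mu_i/4$ if $\nu\ge\nu_i/4$. The second is the law of the sum $\xi$ of the compensated jumps of size at most $\varepsilon$ and the remaining compensator.

The same bound gives $|\mathbb E\xi|\le\varepsilon^2$ and $\operatorname{Var}\xi\le\varepsilon^3$. Part (a) follows from these estimates and Taylor's formula.

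The Lévy–Khintchine formula yields $\mathbb Ee^{\pm\xi/\varepsilon}\le e^{2\varepsilon}$. So $\mathbb P(|\xi|>\varepsilon^{1/2})$ is smaller than any power of $\Delta$. The ratio $\varphi_v(x-\xi)/\varphi_v(x)$ tends to $1$ uniformly for $|\xi|\le\varepsilon^{1/2}$ and $|x|\le\varepsilon^{-1/4}$. Hence $\mathbb E\varphi_v(\cdot-\xi)$ lies between $0.9\varphi_v$ and $2\varphi_v$ up to negligible terms. Part (b) follows, since the terms with $k\ge m$ in all the series are negligible.

For (c), use $\mathbb P(|\xi|\le1)\ge1/2$ and $\varphi_2(\cdot-\xi)\ge c\varphi_{3/2}$ for $|\xi|\le1$. ∎

**Proof of Lemma A.2.** For the lower bound in (a) take $f=e/(2\pi+2|e|)$. For the upper bound use $fe-f^2\pi\le\min(|e|,e^2/\pi)$.

The function $e^2/(\pi+|e|)$ is convex and positively homogeneous in $(e,\pi)$, and even in $e$. It is decreasing and $1$-Lipschitz in $\pi$. This gives (b).

For (c), let $|f|\le1$ and $F=f*\varphi_V$. The Cauchy–Schwarz inequality gives $F(x+t)^2\le e^{t^2/V}(f^2*\varphi_V)(x)$. Hence $F^2*\varphi_v\le2f^2*\varphi_V$, and
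$$
\int f\,(e*\varphi_V)-2\int f^2\,(Q*\varphi_V)\le\int Fe-\int F^2\,(Q*\varphi_v).
$$
Apply (a) to both sides. ∎

**Proof of Lemma A.3.** Convolve the identity with $\varphi_V$, where $V\ge36$ is a large constant. By Lemma A.1, $S*\varphi_V$ is at least $\frac14\mu_1*\varphi_V$ minus a $0$-dominated function. Fix a small constant $\iota>0$. We show that each of the three terms on the right is at most $\iota p_1^V$ plus a $0$-dominated function.

*The term with $w$.* We have
$$
w*\varphi_V''\le Cp_0^{12}*|\varphi_V''|+Cp_1^{12}*(\varphi_V'')^-,\qquad(\varphi_V'')^-\le V^{-1}\varphi_V1_{\{x^2\le V\}}\le2V^{-1}\varphi_{V-12}.
$$
The first summand is $0$-dominated. The second is at most $2CV^{-1}p_1^V$.

*The term with $y$.* We have $|y*\varphi_V'|\le C_V\theta\,(Q_0+Q_1)*\varphi_{V+24}$. For $x^2\le V^2\log(1/\Delta)/48$,
$$
\varphi_{V+24}(x)\le e^{12x^2/V^2}\varphi_V(x)\le\Delta^{-1/4}\varphi_V(x).
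$$
Outside this range $\varphi_{V+24}$ has mass at most $2\Delta^{V/192}$, which is negligible for large $V$. It remains to note that $\theta\Delta^{-1/4}\to0$.

*The term with $e$.* Use Lemma A.2(c) and the pointwise bound $|t|\le\iota\pi+(1+1/\iota)\,t^2/(\pi+|t|)$, with $t=e*\varphi_V$ and $\pi=\bar p^V$.

Up to a negligible term, $p_1^V\le2\Pi_1*\varphi_V$. With $\iota=1/48$ the summand $k=1$ of $\Pi_1$ can be absorbed on the left. We obtain
$$
\mu_1*\varphi_V\le\sum_{k=2}^m\mu_1^{*k}*\varphi_V+\text{a $0$-dominated function}.
$$

We now show by induction on $j\le m$ that $\mu_1*\varphi_V=f+\zeta$, with $f,\zeta\ge0$, $f$ $0$-dominated and $\|\zeta\|\le C\varepsilon^j$. For $j=1$ take $f=0$. Given such a decomposition,
$$
\mu_1^{*k}*\varphi_V\le\sqrt k\,(f+\zeta)^{*k},\qquad\|(f+\zeta)^{*k}-f^{*k}\|\le k\varepsilon^{k-1}\|\zeta\|.
$$
Since $f^{*k}$ is $0$-dominated and $k\ge2$, the preceding inequality gives the decomposition for $j+1$.

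For $j=m$ we conclude that $\mu_1*\varphi_V$ is $0$-dominated. Taking convolution powers, so is $\Pi_1*\varphi_v$ for every constant $v$. Exchanging the indices and changing the signs of $S,w,y,e$ gives the converse. ∎

**Proof of Lemma A.4.** (a) Put $\bar Q=\int_0^1Q[(1-t)\nu_0]*Q[t\nu_1]\,dt$. Comparing Fourier transforms gives
$$
(Q_1-Q_0)*\varphi_v=G_v*\bar Q. \tag{A.4}
$$
By Lemma A.1, $\bar Q*\varphi_1\le\sqrt2\,\bar Q*\varphi_2$ is dominated. This proves the first claim.

The function $\varsigma=(\delta_0-\bar Q)*\varphi_1$ is dominated, and $\|\varsigma\|\le C\varepsilon$. The finite geometric series gives
$$
G_{m+2}=(Q_1-Q_0)*\varphi_2*\sum_{j=0}^{m-1}\varsigma^{*j}*\varphi_{m-j}+G_2*\varsigma^{*m}.
$$
The last term is negligible, which proves the second claim.

(b) Let $\varsigma_i=(\delta_0-\Lambda_i)*\varphi_1$. Define $f^{(0)}=f$ and
$$
f^{(j+1)}=\varsigma_0*(f^{(j)})^+-\varsigma_1*(f^{(j)})^-.
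$$
For $j\le m$ these functions are dominated, and $\|f^{(m)}\|\le C\varepsilon^m$. By construction,
$$
f^{(j)}*\varphi_1-f^{(j+1)}=\big\{\Lambda_0*(f^{(j)})^+-\Lambda_1*(f^{(j)})^-\big\}*\varphi_1.
$$
Convolve with $\varphi_{m-j-1}$ and sum over $j<m$. This gives the first representation, with
$$
f_0=\sum_{j<m}(f^{(j)})^+*\varphi_{m-j},\qquad f_1=\sum_{j<m}(f^{(j)})^-*\varphi_{m-j}.
$$
For the second, repeat the argument with $\Lambda_0$ in place of $\Lambda_1$ and take $\tilde f=f_0-f_1$. ∎

**Proof of Lemma A.5.** By scaling we may assume that $V=1$ and that $v\le1/4$ is small. Write $\varphi=\varphi_1$. Integration by parts gives $\int k=1$ and the stated mean. We compare
$$
k(x)=\varphi(x)+\int\big\{w(x-t)(t^2-1)-y(x-t)\,t\big\}\varphi(t)\,dt
$$
with
$$
k^*(x)=\varphi(x)+\int w(x-t)(1+t^2)\varphi(t)\,dt.
$$
Since $|y|\le w$, we have $k\le2k^*$. For a lower bound use $t^2-1-|t|\ge\frac14(1+t^2)-2\cdot1_{\{|t|\le3\}}$ and
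$$
\int_{|t|\le3}w(x-t)\varphi(t)\,dt\le\varphi(x)\int w(z)e^{z^2/2+3|z|}dz\le Cv\varphi(x).
$$
For small $v$ this gives $k\ge k^*/4\ge\varphi/4$.

Let $\bar k$ and $\bar\varphi$ be the upper tail integrals of $k$ and $\varphi$, and let $x\ge0$. For $z\le x/2$,
$$
\int_{x-z}^\infty(1+t^2)\varphi(t)\,dt\le C\,\frac{(1+(x-z)^2)\,\varphi(x-z)}{1+x}.
$$
Also $\int_{x/2}^\infty w\le\bar\varphi(x)\le C\varphi(x)/(1+x)$. Integrating $k^*$ over $(x,\infty)$ therefore gives
$$
\bar k(x)\le Ck(x)/(1+x).
$$

Define $\Psi$ by $\bar k(\Psi(s))=\bar\varphi(s)$. If $x=\Psi(s)\ge0$, then $\bar\varphi(s)\ge\bar\varphi(x)/4>\bar\varphi(x+2)$, so $s\le x+2$. Hence
$$
\Psi'(s)=\frac{\varphi(s)}{k(x)}\le\frac{(1+s^+)\,\bar\varphi(s)}{k(x)}\le\frac{(3+x)\,\bar k(x)}{k(x)}\le C.
$$
The case $\Psi(s)\le0$ is symmetric. ∎
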